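\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\Mod}{{\rm PMod}}
\newcommand{\Conf}{{\rm Conf}}

\begin{document}

\title[The range of the Tannaka comparison theorem]{The exact range of the Tannaka comparison theorem for the Gau{\ss}-Manin connection}
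\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth variety over a field $K\supset k$ of characteristic $0$. The Tannaka group $G$ of flat connections on $X/K$ has a quotient $L$, defined by the connections which come from $X/k$, and the cohomology of $L$ carries a Gau{\ss}-Manin action. Esnault and Hai proved that $L$ and $G$ have the same cohomology in degrees $0$ and $1$, when $K/k$ has transcendence degree at most one and the coefficients come from $X/k$.

We determine the exact range of this comparison. It holds for all fields, all coefficients and all varieties of dimension $d$ in degree $i$ if and only if $i\le 1$ or $d\le 1$. In every other case it fails for a projective variety, with trivial coefficients, in transcendence degree one. The basic counterexample is a surface built from a Painlev\'e VI character variety without finite orbits.
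\end{abstract}
\maketitle

\section{Introduction}
Let $k\subset K$ be fields of characteristic $0$, with $k$ algebraically closed in $K$, and let $f:X\to {\rm Spec}(K)$ be a smooth geometrically connected variety with a point $x\in X(K)$. We write $\sC(X/K)$, $\sC(X/k)$, $\sC(K/k)$ for the categories of bundles of finite rank with a flat connection on $X/K$, $X/k$, $K/k$. Objects of the first are called relative connections, and objects of the second absolute connections. The fiber at $x$ gives a Tannaka group scheme $G=G(X/K)$ and Tannaka groupoid schemes $G(X/k)$, $G(K/k)$. The kernel
\[
L={\rm Ker}\big(G(X/k)\to G(K/k)\big)
\]
is a group scheme over $K$. Esnault and Hai \cite{EH} show that $G$ maps onto $L$, in general with a nontrivial kernel. For a representation $V$ of $L$, with associated connection $\sV$, one thus has homomorphisms
\begin{equation}\label{1.1}
H^i(L,V)\xrightarrow{\ r^i\ }H^i(G,V)\xrightarrow{\ \delta^i\ }H^i_{DR}(X/K,\sV).
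\end{equation}
If $\sV$ is absolute, $G(K/k)$ acts on the first group, compatibly with the Gau{\ss}-Manin connection on the third (\cite{EH}, Proposition 6.1). But it is $G$ which plays the role of the fundamental group of the fiber. The link is the comparison theorem \cite{EH}, Theorem 5.12: $r^0$ and $r^1$ are bijective if $\sV$ is absolute and $K/k$ has transcendence degree $\le 1$. The analogy with topology suggests that $r^i$ should always be bijective.

We settle this question. For integers $d,i\ge 0$ we prove (Theorem \ref{main})
\begin{equation}\label{1.2}
\left.\begin{array}{c}
r^i \text{ is bijective for all } K/k,\\
\text{all } X \text{ of dimension } d \text{ and all } V
\end{array}\right\}
\iff i\le 1\ \text{ or }\ d\le 1 .
\end{equation}

For the positive half, the difficulty is that the universal extension of \cite{EH} may have curvature along $K/k$ (\cite{EH}, Remark 4.8). We remove it by a push-out which uses the point $x$ (Proposition \ref{univ}). This gives Theorem \ref{low}, and shows that the representations of $L$ are closed under extensions in $\sC(X/K)$. D'Addezio and Esnault \cite{DE} used universal extensions to prove such closure properties for variations of mixed Hodge structure and for overconvergent isocrystals. The case of curves (Theorem \ref{curves}) is a short consequence. For curves, $\delta^i$ was treated in \cite{EH}, Proposition 2.2, and in \cite{BHT}, and the analog of $L$ for projective families over a one-dimensional base in \cite{HBB}.

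The negative half is the main part of the article. For all $d,i\ge 2$ we construct a smooth projective variety of dimension $d$ over $K=\overline{\C(t)}$, with $k=\C$, such that
\[
r^i:H^i(L,K)\to H^i(G,K)
\]
is not surjective (Theorem \ref{counter}). Everything rests on one surface $X$ with a homomorphism $\Z^2\to\pi_1(X)$. Some class in $H^2(G,K)$ is nonzero on $\Z^2$, yet $\Z^2$ acts semisimply in the monodromy of every absolute connection.

The surface is of the type introduced by Bogomolov and Katzarkov \cite{BK} (see also \cite{EF}): in a family of curves, one kills powers of the vanishing cycles. Our curves are punctured spheres, with four fixed punctures and many moving ones. The class comes from a variant of Katz's middle convolution \cite{KaRig} of a rank $2$ local system on the four-punctured sphere. The new point is a converse (Lemma \ref{key} and Theorem \ref{semisimple}). From \emph{any} representation in which $\Z^2$ is not semisimple, one recovers a rank $2$ local system with the same local monodromies, up to Galois conjugation. An absolute connection would thus give a finite orbit on a Painlev\'e VI character variety. By the classification of Lisovyy and Tykhyy \cite{LT}, we can choose the local monodromies so that there is none.

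The same surface shows that $r^i$ need not be injective either (Proposition \ref{noninj}). We do not determine the first degree in which injectivity fails; it is at least $3$. Two auxiliary lemmas are proved in the Appendix.

\section{The universal extension over an arbitrary field}
The assumptions are those of the Introduction. The transcendence degree of $K/k$ may be infinite, and connections may be irregular. We use the following result of \cite{EH} (Proposition 3.1, Theorems 5.8 and 5.11).
\begin{quote}
The category $\Rep_f(L)$ of finite dimensional representations of $L$ is the full subcategory of $\sC(X/K)$ formed by the subquotients of absolute connections. Each of its objects embeds, as a relative connection, into an absolute connection.
\end{quote}
We write $h^i(\sV)=H^i_{DR}(X/K,\sV)$. These spaces are finite dimensional. For an absolute connection, the Gau{\ss}-Manin connection makes them objects of $\sC(K/k)$.

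\begin{prop}\label{univ}
Every object $\sV$ of $\sC(X/k)$ has an embedding $\sV\hookrightarrow\sW$ in $\sC(X/k)$ such that $h^1(\sV)\to h^1(\sW)$ is zero.
\end{prop}
\begin{proof}
Filter $\Omega^\bullet_{X/k}\otimes\sV$ by the number of factors from $\Omega^1_{K/k}$, as in \cite{KaNil}, section 3. Since cohomology on $X$ commutes with direct sums, this gives a first quadrant spectral sequence with $E_1^{pq}=\Omega^p_{K/k}\otimes_K h^q(\sV)$. So there is a functorial exact sequence
\begin{multline}\label{five}
H^1_{DR}(X/k,\sV)\to H^0_{DR}(K/k,h^1(\sV))\\
\xrightarrow{d_2}H^2_{DR}(K/k,h^0(\sV))\to H^2_{DR}(X/k,\sV).
\end{multline}
The last map, followed by restriction to $x$, is induced by the evaluation map $h^0(\sV)\to x^*\sV$, which is an injection in $\sC(K/k)$. Hence evaluation kills the image of $d_2$.

Let $\sV'$ be the push-out in $\sC(X/k)$ of
\[
\sV\longleftarrow f^*h^0(\sV)\longrightarrow f^*x^*\sV .
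\]
Then $j:\sV\to\sV'$ is injective and $h^0(j)$ factors through evaluation. Set $H=h^1(\sV)$, and apply \eqref{five} to $\sV\otimes f^*H^\vee\to\sV'\otimes f^*H^\vee$. The identity of $H$ is a flat element of $h^1(\sV)\otimes H^\vee$. By functoriality, its image $h^1(j)\in h^1(\sV')\otimes H^\vee$ is killed by $d_2$. So it lifts to $H^1_{DR}(X/k,\sV'\otimes f^*H^\vee)$. A lift is the class of an extension
\[
0\to\sV'\to\sW\to f^*H\to 0
\]
in $\sC(X/k)$ with connecting homomorphism $h^1(j):H\to h^1(\sV')$. The image of $h^1(j)$ therefore dies in $h^1(\sW)$.
\end{proof}

Let $\Pi$ be $G$ or $L$. Every representation of $\Pi$ is the union of its finite dimensional subrepresentations. So the $h^i$ extend to a cohomological functor on all representations, which commutes with filtered unions, and $h^0(V)=V^\Pi$. This defines the maps $H^i(\Pi,V)\to h^i(V)$ of \eqref{1.1}.

\begin{lem}\label{efface}
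Assume that for $1\le i\le n$, every $V\in\Rep_f(\Pi)$ embeds into some $W\in\Rep_f(\Pi)$ with $h^i(V)\to h^i(W)$ zero. Then, for all representations $V$, the map $H^i(\Pi,V)\to h^i(V)$ is bijective for $i\le n$ and injective for $i=n+1$.
\end{lem}
\begin{proof}
Let $J$ be an injective representation and $1\le i\le n$. A class in $h^i(J)$ comes from a finite dimensional $V\subset J$, and this inclusion extends to $W$. Thus $h^i(J)=0$. One concludes by dimension shifting.
\end{proof}

\begin{thm}\label{low}
For every $K/k$ and every representation $V$ of $L$, the map $r^i$ is bijective for $i=0,1$ and injective for $i=2$.
\end{thm}
\begin{proof}
Lemma \ref{efface} applies with $n=1$. For $G$, take for $W$ the universal extension of $h^1(V)\otimes\mathcal O_X$ by $\sV$ in $\sC(X/K)$. For $L$, embed $V$ into an absolute connection and use Proposition \ref{univ}. So both $\delta^i$ and $\delta^i\circ r^i$ are bijective for $i\le1$ and injective for $i=2$.
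\end{proof}

\begin{cor}
A relative connection embeds into an absolute connection if and only if all its composition factors do. The full kernel $N$ of $G\to L$ satisfies $\Hom(N,\G_a)=0$.
\end{cor}
\begin{proof}
Theorem \ref{low} gives ${\rm Ext}^1_L={\rm Ext}^1_G$ on $\Rep_f(L)$, whence the first claim. By Shapiro's lemma, $H^1(N,K)=H^1(G,\mathcal O(L))=H^1(L,\mathcal O(L))=0$.
\end{proof}

The last vanishing is obtained in \cite{EH}, Theorem 4.7, for a certain subgroup of $N$, in transcendence degree $\le1$.

\begin{thm}\label{curves}
If $\dim X\le 1$, then $r^i$ is bijective for all $i$ and all representations $V$ of $L$.
\end{thm}
\begin{proof}
If $X$ is a point or $\P^1$, both groups are trivial. Otherwise we check the hypothesis of Lemma \ref{efface} in all degrees, for $\Pi=G$ and $\Pi=L$. As $h^i=0$ for $i>2$, and for $i=2$ if $X$ is affine, it remains to treat $h^2$ for $X$ projective of genus $\ge1$.

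Then $H^1(\Pi,K)=h^1(K)\ne0$, so $\Pi$ has a quotient $\G_a$. Let $J$ be the representation of $\G_a$ given by one Jordan block of size $>\dim V$, with socle $K$. A morphism $J\to V^\vee$ is not injective, so it vanishes on the socle. That is, every invariant linear form on $V\otimes J$ vanishes on $V$. By Poincar\'e duality, $h^2(V)\to h^2(V\otimes J)$ is zero.
\end{proof}

\section{The quotient by powers of simple loops}
This section is topological. We fix roots of unity $\lambda_1,\dots,\lambda_4\neq\pm1$ as in Lemma \ref{painleve}, and a power $m$ of $2$ with $\lambda_j^m=1$ for all $j$. We set
\[
\zeta=\exp(\pi\sqrt{-1}/m),\qquad n=6m .
\]
Let $\Sigma$ be the sphere with punctures $p_1,\dots,p_4,q_1,\dots,q_n$. Let $F$ be its fundamental group and $\Mod(\Sigma)$ its pure mapping class group. A disc is a closed disc in the sphere, with positively oriented boundary and no puncture on the boundary. Its \emph{type} is the set of punctures which it contains.

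\begin{defn}\label{adm}
Let $I$ be a set of punctures containing exactly $r$ of the $q_i$. We call $I$ \emph{admissible} if either
\begin{itemize}
\item[(a)] it contains no $p_j$, and $\zeta^r\ne1$, or
\item[(b)] it contains exactly one $p_j$, and $\zeta^r\ne\lambda_j^{\pm1}$.
\end{itemize}
We set $o(I)=2$ if we are in case (a) with $\zeta^r=-1$, and $o(I)=2m$ otherwise. The group $Q$ is the quotient of $F$ by the relations $c^{o(I)}=1$, where $c$ runs through the boundaries of all discs of all admissible types $I$.
\end{defn}

The relations are stable under $\Mod(\Sigma)$. Single punctures are admissible, and so are the pairs $\{q_i,q_{i'}\}$ and $\{p_j,q_i\}$. Adding $2m$ of the $q_i$ to $I$ changes neither admissibility nor $o(I)$.

Let $D$ and $D'$ be disjoint discs which contain no $p_j$, and respectively $2m$ and $m$ of the $q_i$. Let $\Sigma'\subset\Sigma$ be the complement of their interiors. Choose $y\in\partial D$, set $F'=\pi_1(\Sigma',y)$, and let $u\in F'$ be the loop $\partial D$. A \emph{lasso} around a disc disjoint from $D$ is a loop which follows an embedded arc in $\Sigma'$ from $y$ to the disc, goes once round the boundary, and returns along the arc. Apart from its ends, the arc avoids the disc and $\partial\Sigma'$.

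We choose a standard system of lassos $\gamma_j$ around the $p_j$, $\xi_i$ around the $3m$ remaining $q_i$, and $s$ around $D'$. They form a basis of the free group $F'$, and
\begin{equation}\label{prod}
\gamma_1\cdots\gamma_4\,\xi_1\cdots\xi_{3m}\,s\,u=1 .
\end{equation}
Let $U\subset Q$ be the subgroup generated by the images of the $F'$-conjugates of $u^2$. The group $F'$ acts on $U$ by conjugation.

\begin{lem}[Key Lemma]\label{key}
The group $U$ is abelian. On it, $u$ acts by $1$ and $s$ by $-1$. If $c\in F'$ is conjugate to a lasso around a disc of admissible type $I$, disjoint from $D\cup D'$, then
\begin{equation}\label{norm}
1+c+\dots+c^{o(I)-1}=0\quad\text{in }\End(U).
\end{equation}
\end{lem}
\begin{proof}
We compute in $Q$, and conjugates are taken under $F'$. Let $s'$ be any lasso around $D'$. Then $us'$ is freely homotopic to the boundary of a disc of which the type consists of $3m$ of the $q_i$. So $s'^2=(us')^2=1$, that is $s'us'^{-1}=u^{-1}$.

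By Lemma \ref{lasso}, each conjugate of $s$ is a product in $F'$ of such lassos and their inverses. The number of factors is odd, since all lassos around $D'$ are conjugate to the basis element $s$. Thus every conjugate of $s$ inverts $u$, and consequently inverts every conjugate of $u$. Now
\[
u^2=(usu^{-1})\,s^{-1}.
\]
So $u^2$, and likewise each of its conjugates, commutes with every conjugate of $u$. This proves the first two assertions. In particular $F'$ acts on $U$ through $\bar F=F'/\langle\!\langle u\rangle\!\rangle$, the fundamental group of the surface $\bar\Sigma=\Sigma'\cup D$, in which the punctures of $D$ are filled in.

Let $c$ be a lasso as in the statement and $o=o(I)$. The loop $uc$ is freely homotopic to the boundary of a disc containing $I$ and $2m$ further $q_i$. So $c^o=(uc)^o=1$. With $u_\nu=c^\nu uc^{-\nu}$, this gives $u_0u_1\cdots u_{o-1}=1$. Conjugating by $s$, we get $u_0^{-1}u_1^{-1}\cdots u_{o-1}^{-1}=1$. As the squares $u_\nu^2$ commute with all the factors, the two relations imply $u_0^2u_1^2\cdots u_{o-1}^2=1$. So the operator \eqref{norm} kills $u^2$.

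Given $g\in\bar F$, push $D$ along a loop representing $g^{\pm1}$. This yields a homeomorphism of $\bar\Sigma$ which is the identity on $D$, fixes the punctures, and induces conjugation by $g^{-1}$ on $\bar F$. It carries $c$ to a lasso around a disc of the same type, with class $g^{-1}cg$ in $\bar F$. By the previous paragraph applied to this lasso, the operator \eqref{norm} kills $g\cdot u^2$. These elements generate $U$. So \eqref{norm} holds for $c$, hence for its conjugates.
\end{proof}

\begin{thm}\label{semisimple}
Let $\rho:Q\to GL(E)$ be a finite dimensional complex representation, the isomorphism class of which has a finite orbit under $\Mod(\Sigma)$. Then $\rho(u)$ is semisimple.
\end{thm}
\begin{proof}
Assume not. As $U$ is abelian, the map sending $v\in U$ to the logarithm of the unipotent part of $\rho(v)$ is a homomorphism $U\to\End(E)$. It is $F'$-equivariant and nonzero. Let $M$ be an irreducible $F'$-subrepresentation of the span of its image. All relations of Lemma \ref{key} hold on $M$.

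For $i_1<\dots<i_m$, the loop $\xi_{i_1}\cdots\xi_{i_m}$ bounds, up to free homotopy, a disc with $o(I)=2$. So it acts on $M$ by $-1$. Comparing two such products which differ only in that $\xi_i$ is replaced by $\xi_{i+1}$, we see that all $\xi_i$ act by the same operator $z$, and $z^m=-1$. Let $g=\gamma_j\cdots\gamma_4$. Then
\[
\gamma_1,\dots,\gamma_{j-1},\ g\xi_1g^{-1},\ \gamma_j,\dots,\gamma_4,\ \xi_2,\dots,\xi_{3m},\ s
\]
is again a standard system, as it is obtained by Hurwitz moves. Hence $g\xi_1g^{-1}\xi_2\cdots\xi_m$ acts by $-1$ as well, and $g$ commutes with $z$. This holds for $j=1,\dots,4$, so $z$ is a scalar by Schur's lemma. Since $m$ is a power of $2$, it is a primitive $2m$-th root of unity. Applying an automorphism of $\C$ to $\rho$, we may assume that $z=\zeta$.

Let $A_j$ be the action of $\gamma_j$ on $M$. The $A_j$ act irreducibly, and \eqref{prod} gives $A_1A_2A_3A_4=1$, because $\zeta^{3m}=-1$. We apply \eqref{norm} to $c=\gamma_j\xi_1\cdots\xi_r$ for $0\le r<2m$. For $r=0$ it gives $A_j^{2m}=1$. Whenever $\zeta^r\ne\lambda_j^{\pm1}$, it shows that $\zeta^{-r}$ is not an eigenvalue of $A_j$. Therefore
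\[
(A_j-\lambda_j)(A_j-\lambda_j^{-1})=0 .
\]

Finally, the pure braid group $P_4$ acts on $\langle\gamma_1,\dots,\gamma_4\rangle$ through mapping classes of $\Sigma$ supported in a disc around the $p_j$. A subgroup of finite index preserves the class of $\rho$. So it permutes the finitely many composition factors of $\End(E)$ as a representation of $\langle\gamma_1,\dots,\gamma_4\rangle$. One of them is $M$. Thus the conjugacy class of $(A_1,\dots,A_4)$ has a finite $P_4$-orbit, which contradicts Lemma \ref{painleve}.
\end{proof}

Now choose three disjoint discs, each containing $m$ of the $q_i$ and no $p_j$, inside a disc which contains no further puncture. The four boundary circles bound a four-holed sphere $\Sigma_0\subset\Sigma$. Standard generators $s_1,s_2,s_3$ of $\pi_1(\Sigma_0)$ satisfy in $Q$
\[
s_1^2=s_2^2=s_3^2=(s_1s_2s_3)^2=1 .
\]
So the double cover of $\Sigma_0$ defined by $s_i\mapsto-1$, with its four boundary circles capped off, is a torus $T$ equipped with a homomorphism
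\begin{equation}\label{torus}
\Z^2=\pi_1(T)\to Q .
\end{equation}

\begin{cor}\label{cortorus}
In every representation as in Theorem \ref{semisimple}, the group $\pi_1(T)$ acts semisimply.
\end{cor}
\begin{proof}
This abelian group is generated by $s_1s_2$ and $s_2s_3$. Each of them is conjugate to the boundary of a disc which can be taken as $D$.
\end{proof}

\section{The surface}
We keep the notation of Section 3. In this section varieties are complex, and $p_1,\dots,p_4$ are any four distinct points of $\C$, also viewed as constant functions. We set $C=\P^1\setminus\{p_1,\dots,p_4\}$, and write $\Conf_n$ for the space of $n$ ordered distinct points.

\begin{lem}\label{family}
There are rational functions $q_1(b),\dots,q_n(b)$ with the following properties. Here $B\subset\C$ is the open set on which the $n+4$ functions $p_j,q_i$ are finite and distinct.
\begin{itemize}
\item[(i)] The map $\pi_1(B)\to\pi_1(\Conf_n(C))$ is surjective.
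\item[(ii)] For each admissible $I$ with $|I|\ge2$, there is a point $b_I\in\C$ at which the members of $I$ have a common finite value and distinct derivatives, and at which there is no other coincidence.
\item[(iii)] At no other point of $\P^1$ do three of the functions coincide.
\end{itemize}
\end{lem}
\begin{proof}
The open subset $\Omega=\Conf_n(C\setminus\{\infty\})$ of $\Conf_n(C)$ is a complement of hyperplanes in $\C^n$. By Zariski's theorem, a general affine line $\ell:\C\to\C^n$ induces a surjection $\pi_1(\ell^{-1}\Omega)\to\pi_1(\Omega)$. After rescaling, $\ell^{-1}\Omega$ deformation retracts onto a finite graph $\Theta$ in the unit disc. So (i) holds as soon as $q=(q_i)$ maps $\Theta$ into $\Omega$, homotopically to $\ell|_\Theta$.

Choose distinct points $b_I$ with $|b_I|>1$, and $1$-jets at these points as required in (ii). For each $e$ there is a unique polynomial map $h_e:\C\to\C^n$, of degree less than twice the number of the $b_I$, such that $\ell+b^eh_e$ has these jets. The jets of $h_e$ tend to $0$ as $e\to\infty$, hence so does $h_e$. Thus for large $e$ the map $\ell+b^eh_e$ satisfies the condition on $\Theta$.

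Consider now the affine space of tuples $(f_i,g_i)_{i\le n}$ of polynomials of degree at most a fixed large integer, where at every $b_I$ the $f_i$ have the chosen jets and the $g_i$ have the $1$-jet of the constant $1$. Put $q_i=f_i/g_i$. Then (ii) holds, and the condition on $\Theta$ holds on a nonempty subset which is open in the classical topology. For $b\in\P^1\setminus\{b_I\}$, evaluation at $b$ maps the affine space onto $\C^{2n}$. There, a triple coincidence or a common zero of $f_i,g_i$ is a condition of codimension $2$. So (iii) holds on a dense Zariski open subset.
\end{proof}

We set
\[
Y=\{(b,y)\in B\times\P^1:\ y\ne p_j,\ y\ne q_i(b)\ \text{ for all } i,j\},
\]
and identify $\Sigma$ with a fiber of $Y\to B$. Then $F$ is a normal subgroup of $\pi_1(Y)$. By (i) and the Birman exact sequence (\cite{FM}, Theorem 9.1),
\begin{equation}\label{birman}
{\rm Im}\big(\pi_1(B)\to\Mod(\Sigma)\big)={\rm Ker}\big(\Mod(\Sigma)\to\Mod(C)\big).
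\end{equation}

Choose $A_1,\dots,A_4\in SL_2(\C)$ with product $1$, where $A_j$ has eigenvalues $\lambda_j^{\pm1}$. They exist: choose the pairs $(A_1,A_2)$ and $(A_3,A_4)$ with products of trace $0$, and conjugate the second pair. They define a local system on $C$. We pull it back to $Y$ by $y$, and tensor it with the rank one local system of $\prod_i(y-q_i(b))^{1/2m}$. The latter is unramified along $y=\infty$, since $2m$ divides $n$. We obtain a representation $W$ of $\pi_1(Y)$ of dimension $2$.

The boundary $c$ of a disc of admissible type $I$ acts on $W$ by $\zeta^r$, or by a conjugate of $\zeta^rA_j$. So $c$ has no eigenvalue $1$ on $W$ or on $W^\vee$, and $c^{o(I)}$ acts trivially. An affine transformation with such a linear part has a fixed point, so its $o(I)$-th power is trivial. Hence the spaces of cocycles satisfy
\begin{equation}\label{cocycles}
Z^1(F,W)=Z^1(Q,W),\qquad Z^1(F,W^\vee)=Z^1(Q,W^\vee).
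\end{equation}
The group $\pi_1(Y)$ acts on them by $(gz)(\gamma)=g\,z(g^{-1}\gamma g)$. Let $\Psi$ be the direct sum of these two representations. By \eqref{cocycles}, $\Psi|_F$ factors through $Q$.

We call an element of $\pi_1(Y)$ \emph{small} if it is conjugate to the image of the positive generator under a holomorphic map from a punctured disc to $Y$, which extends to a holomorphic map from the disc to $\P^1\times\P^1$.

\begin{lem}\label{small}
If $\mu$ is small, then $\Psi(\mu)^{2m}=1$.
\end{lem}
\begin{proof}
The image of $\mu$ in $\pi_1(C)$ is conjugate to a power of a loop around some $p_j$, so $\mu^{2m}$ acts trivially on $W$. By \eqref{cocycles}, it remains to see that conjugation by $\mu^{2m}$ is trivial on $Q$.

Let $\tau\mapsto(b(\tau),y(\tau))$ be the punctured disc. Conjugation by $\mu$ on $F$ is induced by the monodromy of the family of spheres with the $n+5$ marked points $p_j,q_i(b(\tau)),y(\tau)$. This monodromy is a product of powers of Dehn twists along the disjoint vanishing cycles of the stable reduction. After forgetting $y$, such a cycle either surrounds one puncture or is a vanishing cycle of the family $(p_j,q_i(b(\tau)))$. By (ii) and (iii) of Lemma \ref{family}, it bounds a disc of admissible type. The $2m$-th power of the twist along such a cycle $c$ changes a loop by inserting conjugates of $c^{\pm2m}$, and these vanish in $Q$.
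\end{proof}

By Selberg's lemma, $\Psi(\pi_1(Y))$ has a torsion free normal subgroup of finite index. Its inverse image defines a finite \'etale Galois cover $Y'\to Y$. Let $X$ be a smooth projective compactification of $Y'$ to which the Galois action extends.

\begin{lem}\label{Gamma}
The kernel $R$ of $\pi_1(Y')\to\pi_1(X)$ is normal in $\pi_1(Y)$. The representation $\Psi$ factors through $\Gamma=\pi_1(Y)/R$, and $F\to\Gamma$ factors through $Q$.
\end{lem}
\begin{proof}
The group $R$ is generated by the small elements which lie in $\pi_1(Y')$. Indeed, loops around the components of $X\setminus Y'$ are small. Conversely, a punctured disc as above which lifts to $Y'$ extends to a disc in $X$, since $X$ is projective. So $R$ is normal, and $\Psi(R)=1$ by Lemma \ref{small} and torsion freeness.

Let $c$ bound a disc of admissible type $I$, and let $o=o(I)$. As $\Psi(c^o)=1$, we have $c^o\in\pi_1(Y')$. We must show that $c^o\in R$. If $|I|=1$, then $c^o$ is small. Let $|I|\ge2$. Two discs of type $I$ are isotopic in the sphere relative to $p_1,\dots,p_4$, because they contain at most one $p_j$. After the isotopy, one can move the $q_i$ back to their places without crossing the boundary circle. So by \eqref{birman}, the boundaries of all discs of type $I$ are conjugate in $\pi_1(Y)$, and it suffices to treat one of them.

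Let $y_I$ be the common value of the members of $I$ at $b_I$. The map
\[
(w_1,w_2)\mapsto(b_I+w_1w_2,\ y_I+w_1)
\]
sends a product of two small punctured discs into $Y$. Let $\mu_1,\mu_2$ be the images of the coordinate loops. Then $c=\mu_1\mu_2^{-1}$ lies in a fiber, where it bounds a disc of type $I$. Every monomial in $\mu_1,\mu_2$ with nonnegative exponents is small. If $e\ge o$ is a multiple of the degree of $Y'\to Y$, then $\mu_2^e$ and $c^o\mu_2^e$ are small and lie in $\pi_1(Y')$. Hence $c^o\in R$.
\end{proof}

Thus $\pi_1(X)$ has finite index in $\Gamma$, and \eqref{torus} gives a homomorphism $\pi_1(T)\to\Gamma$. Let $\Lambda\cong\Z^2$ be the inverse image of $\pi_1(X)$ in $\pi_1(T)$. By the Riemann-Hilbert correspondence, $G=G(X/\C)$ is the pro-algebraic completion of $\pi_1(X)$.

\begin{prop}\label{class}
There is a class $\alpha\in H^2(G,\C)$ with nonzero image in $H^2(\Lambda,\C)$. Its image in $H^2(\pi_1(X),\C)$ extends to $\Gamma$.
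\end{prop}
\begin{proof}
Set $H=H^1(\Sigma,W)$ and $H'=H^1(\Sigma,W^\vee)$. The local monodromies have no eigenvalue $1$, so these groups agree with cohomology with compact supports. Poincar\'e duality gives a perfect $\Gamma$-invariant pairing between them. Let $(v_\nu)$, $(v'_\nu)$ be dual bases of $H$, $H'$. As $W^F=0$, there is an exact sequence of representations of $\Gamma$
\[
0\to W\to Z^1(F,W)\to H\to0 .
\]
Let $a\in H^1(\Gamma,W\otimes H^\vee)$ be its class, and define $a'\in H^1(\Gamma,W^\vee\otimes H'^\vee)$ in the same way. The two coefficient modules are dual, so we get $\alpha=a\cup a'\in H^2(\Gamma,\C)$. On $\pi_1(X)$, the classes $a,a'$ come from extensions in $\Rep_f(G)$, so $\alpha$ comes from $H^2(G,\C)$.

For $g\in F$ and a cocycle $z$, the difference $gz-z$ is the coboundary of $z(g)$. So the pull-back of $a$ to $Q$ is the tautological class $\sum v_\nu\otimes v_\nu^*$, and similarly for $a'$. Therefore
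\begin{equation}\label{integral}
\int_T\alpha=\sum_\nu\int_T v_\nu|_T\cup v'_\nu|_T .
\end{equation}
On $\Sigma_0$ the local system $W$ is given by $s_i\mapsto-1$. It is acyclic on the four boundary circles. By Mayer-Vietoris,
\[
H=H^1(\Sigma_0,W)\oplus H^1(\Sigma\setminus\Sigma_0,W),
\]
and each summand consists of classes with compact support in the interior of the corresponding piece. The same holds for $H'$, so we may choose the dual bases adapted to these decompositions. The second summand contributes $0$ to \eqref{integral}. The first has dimension $-2\chi(\Sigma_0)=4$, and each of its basis vectors contributes $2$, the degree of the cover. So $\int_T\alpha=8\neq0$. As $\Lambda$ has finite index in $\pi_1(T)$, this finishes the proof.
\end{proof}

\section{The range of the comparison theorem}
We choose a transcendence basis of $\C/\Q$ and an element $t$ of it. Let $k\subset\C$ be the algebraic closure of the field generated by the other elements, and let $K=\C$. Then $k\cong\C$ and $K=\overline{k(t)}$. We take the surface $X$ of Section 4 for $(p_1,\dots,p_4)=(0,1,2,t)$.

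Any finite diagram of varieties over $K$ descends to a finite extension $K_1\subset K$ of $k(t)$, and spreads out over a smooth affine $k$-curve with function field $K_1$. We extend scalars by $k\subset\C$, and call the result a \emph{model}. It is a diagram over a connected complex affine curve $S$. Its fiber over the point of $S$ defined by $K_1\subset\C$ is the original diagram. We may always enlarge $K_1$ and shrink the $k$-curve. An absolute connection on a smooth $K$-variety $Z$ spreads out to a flat connection on the total space $\sZ$ of some model. Hence
\begin{quote}
$(*)$ the monodromy of an absolute connection on $Z$ is the restriction of a representation of $\pi_1(\sZ)$, for some model $\sZ$.
\end{quote}

\begin{lem}\label{extend}
Let $\sX$ be a model of $X$. Then $\Lambda$ acts semisimply in every finite dimensional complex representation of $\pi_1(\sX)$.
\end{lem}
\begin{proof}
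We may assume that the model includes $\sX\supset\sY'\to\sY\to\sB$, where $\sY'\to\sY$ is finite \'etale and $\sY\to\sB$ is a family of spheres with $n+4$ punctures. Restrict the given local system $E$ to $\sY'$ and push it forward to $\sY$. On $Y$ we obtain the representation of $\Gamma$ induced from $E|_{\pi_1(X)}$. By Lemma \ref{Gamma}, its restriction $\rho$ to $F$ factors through $Q$.

The class of $\rho$ is fixed by the image of $\pi_1(\sB)$ in $\Mod(\Sigma)$. This image contains the group \eqref{birman}. As $t\notin k$, the cross ratio of the $p_j$ is a dominant map $\sB\to\mathcal M_{0,4}$. So $\pi_1(\sB)$ has image of finite index in $\pi_1(\mathcal M_{0,4})=\Mod(C)$. Thus $\rho$ has a finite orbit, and Corollary \ref{cortorus} applies. Since $E|_{\pi_1(X)}$ is contained in the induced representation, $\Lambda$ acts semisimply on $E$.
\end{proof}

\begin{thm}\label{counter}
Let $d,i\ge2$. There is a smooth projective connected variety $Z$ of dimension $d$ over $K=\overline{k(t)}$, $k\cong\C$, such that for its groups $G_Z$ and $L_Z$ the map $r^i:H^i(L_Z,K)\to H^i(G_Z,K)$ is not surjective.
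\end{thm}
\begin{proof}
Let $A$ be an abelian variety with a subgroup $\Lambda'\cong\Z^{i-2}$ of $\pi_1(A)$. Let $Z$ be a smooth complete intersection of dimension $d$ of very ample divisors in $X\times A\times\P^d$. By the Lefschetz theorem, $\pi_1(Z)=\pi_1(X)\times\pi_1(A)$. Choose $h_1,\dots,h_{i-2}\in\Hom(\pi_1(A),\C)\subset H^1(G_Z,\C)$ which restrict to a basis of $\Hom(\Lambda',\C)$. By Proposition \ref{class}, the class
\begin{equation}\label{cup}
\alpha\cup h_1\cup\dots\cup h_{i-2}\in H^i(G_Z,\C)
\end{equation}
has nonzero image in $H^i(\Lambda\times\Lambda',\C)$.

Consider a model $\sZ\subset\sX\times_S\mathcal A\times\P^d$, with all terms smooth and proper over $S$ and $\mathcal A$ an abelian scheme. The inclusion is an isomorphism on the fundamental groups of the fibers. As $\pi_2(S)=0$, it is one on those of the total spaces. So a representation of $\pi_1(\sZ)$ gives, along the zero section, a representation of $\pi_1(\sX)$. By $(*)$ and Lemma \ref{extend}, $\Lambda$ acts semisimply in every absolute connection on $Z$, hence in every object of $\Rep_f(L_Z)$.

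The Zariski closure of the image of $\Lambda\times\Lambda'$ in $L_Z$ is therefore the product of a diagonalizable group and a vector group of dimension $\le i-2$. Its $i$-th cohomology vanishes. So $H^i(L_Z,\C)\to H^i(\Lambda\times\Lambda',\C)$ is zero, and \eqref{cup} is not in the image of $r^i$.
\end{proof}

Theorems \ref{low}, \ref{curves} and \ref{counter} together give the statement \eqref{1.2}.

\begin{thm}\label{main}
Let $d,i\ge0$. The map $r^i:H^i(L,V)\to H^i(G(X/K),V)$ is bijective for all $K/k$ and all $X$ of dimension $d$ as in the Introduction, and for all representations $V$ of $L$, if and only if $i\le1$ or $d\le1$. The same equivalence holds if one restricts to projective $X$, trivial $V$ and transcendence degree one.
\end{thm}

We finish with the failure of injectivity.

\begin{prop}\label{noninj}
With $K/k$ as in Theorem \ref{counter}, there are a smooth quasi-projective variety $Z$ and an integer $i$ such that $r^i:H^i(L_Z,K)\to H^i(G_Z,K)$ is not injective.
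\end{prop}
\begin{proof}
The subspace $H^2(G_X,\C)$ of the singular cohomology $H^2(X,\C)$ is stable under the automorphisms of the coefficient field, so it is defined over $\Q$. The class $\alpha$ is invariant under ${\rm Gal}(Y'/Y)$, and all invariant classes are of type $(1,1)$ because $Y$ is rational. So there is a line bundle $\sL$ on $X$ such that $e=c_1(\sL)$ lies in $H^2(G_X,\C)$ and is nonzero on $\Lambda$. The class $e$ comes from an algebraic quotient of $G_X$, which has finite cohomological dimension. Thus $e^g=0$ in $H^{2g}(G_X,\C)$ for some $g$.

Let $A$ be an abelian variety of dimension $g$ with an ample line bundle $\sL'$. Let $Z\to X\times A$ be the $\G_m$-torsor of $\sL\boxtimes\sL'$. By Theorem \ref{low}, $H^1(A,\C)$ defines a homomorphism $\varphi:L_Z\to\G_a^{2g}$. We view $\theta=c_1(\sL')$ in $H^2(\G_a^{2g},\C)=\wedge^2H^1(A,\C)$, where $\theta^g\ne0$. In $H^2(G_Z,\C)\subset H^2(Z,\C)$ we have $\theta=-e$. So $r^{2g}(\varphi^*\theta^g)=0$, and it suffices to show that $\varphi$ has a section.

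The group $\pi_1(Z)$ is a central extension of $\pi_1(X)\times\pi_1(A)$ by $\pi_1(\G_m)=\langle\tau\rangle$, with rational class $\pm(e+\theta)$. So lifts $v,v'$ of a basis of $\Lambda$ satisfy
\begin{equation}\label{heis}
v'vv'^{-1}=\tau^\nu v,\qquad \nu\ne0 .
\end{equation}
Let $\rho$ be the monodromy of an absolute connection on $Z$. By $(*)$, the commutant of $\rho(\tau)$ is a representation of $\pi_1(\sX\times_S\mathcal A)$ for some model. By Lemma \ref{extend}, conjugation by $\rho(v)$ is semisimple on it. So the unipotent part of $\rho(v)$ commutes with $\rho(v')$. Taking unipotent parts in \eqref{heis}, we see that $\rho(\tau)$ is semisimple.

Thus $\tau$ is semisimple in $L_Z$. Lifts of a basis of $\pi_1(A)$ commute up to powers of $\tau$, so their unipotent parts in $L_Z$ commute. They define the required section $\G_a^{2g}\to L_Z$.
\end{proof}

\appendix
\section{Braids}
\subsection*{Finite orbits}
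The pure braid group $P_4$ acts by Hurwitz moves on conjugacy classes of quadruples of invertible matrices with product $1$. For quadruples in $SL_2(\C)$ with traces $a=(a_1,\dots,a_4)$, the traces of the pairwise products give a point on a cubic surface. Its coefficients $\omega(a)\in\C^4$ depend on $a$ through a polynomial map with finite fibers (\cite{LT}, section 2.2). By \cite{LT}, Theorem 1, up to a finite group of symmetries, the finite orbits on these surfaces are the following: four algebraic families, with $3,2,1,1$ parameters; orbits with $\omega=0$; and $45$ exceptional orbits. We use only this consequence.
\begin{quote}
The set of $a\in\C^4$ for which some quadruple in $SL_2(\C)$ with product $1$ and traces $a$ has a finite orbit is not Zariski dense.
\end{quote}
The bound on the dimension in the next proof is known from the theory of double affine Hecke algebras \cite{Ob}. We include a direct argument.

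\begin{lem}\label{painleve}
There are roots of unity $\lambda_1,\dots,\lambda_4\ne\pm1$ of $2$-power order with the following property. Let $A_1,\dots,A_4$ act irreducibly on a finite dimensional complex vector space $M\ne0$, with
\[
A_1A_2A_3A_4=1,\qquad (A_j-\lambda_j)(A_j-\lambda_j^{-1})=0 .
\]
Then the conjugacy class of $(A_1,\dots,A_4)$ has an infinite $P_4$-orbit.
\end{lem}
\begin{proof}
Points of $2$-power order are Zariski dense in $(\C^*)^4$. So we can choose the $\lambda_j$ such that there is no finite orbit in $SL_2(\C)$ for the traces $a_j=\lambda_j+\lambda_j^{-1}$, and such that $\prod\lambda_j^{e_j}\ne1$ for all nonzero $e\in\{0,\pm1,\pm2\}^4$.

Set $E_j=A_j-a_j/2$. Then $E_j^2$ is a scalar, so
\[
A_iA_j+(A_iA_j)^{-1}=E_iE_j+E_jE_i+a_ia_j/2
\]
commutes with $A_i$ and $A_j$. The inverses of $A_1A_2$, $A_2A_3$ and $A_1A_3$ are $A_3A_4$, $A_4A_1$ and $(A_3^{-1}A_2A_3)A_4$. The same computation for these pairs shows that $E_iE_j+E_jE_i$ commutes with all four matrices, for $i<j\le3$. So it is a scalar. Hence $\End(M)$, which is generated by $E_1,E_2,E_3$, has dimension $\le8$, and $\dim M\le2$.

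Now $\det A_j=\lambda_j^{e_j}$, with $e_j=\pm1$ if $\dim M=1$ and $e_j\in\{0,\pm2\}$ if $\dim M=2$. The product of the determinants is $1$, so $e=0$. Thus $A_j\in SL_2(\C)$ has trace $a_j$, and the orbit is infinite.
\end{proof}

\subsection*{Lassos}
The last lemma is applied in Section 3 to the surface obtained from $\Sigma'$ by capping off $\partial D'$.

\begin{lem}\label{lasso}
Let $\Xi$ be a connected oriented surface of finite type, $y$ a point on a boundary circle, and $D'$ a disc in the interior. The kernel of $\pi_1(\Xi\setminus{\rm int}\,D',y)\to\pi_1(\Xi,y)$ is generated, as a group, by the lassos around $D'$ along embedded arcs.
\end{lem}
\begin{proof}
Shrink $D'$ to a point $z$, and let $\Xi^+$ be $\Xi$ with open collars attached. Set $P=\pi_1(\Conf_2(\Xi^+),(y,z))$. Both projections to $\Xi^+$ are fibrations with aspherical base. So $\pi_1(\Xi^+\setminus z,y)$ and $\pi_1(\Xi^+\setminus y,z)$ are the kernels of the two maps $P\to\pi_1(\Xi^+)$. The group in the statement is their intersection. It is therefore also the kernel of
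\[
\pi_1(\Xi^+\setminus y,z)=\pi_1({\rm int}\,\Xi,z)*\langle s\rangle\longrightarrow\pi_1({\rm int}\,\Xi,z),
\]
where $s$ is the full twist of the two points along an embedded arc in $\Xi$. This kernel is generated by the $gsg^{-1}$ with $g\in\pi_1({\rm int}\,\Xi,z)$. As an element of $\pi_1(\Xi^+\setminus z,y)$, the braid $s$ is a lasso. Conjugation by $g$ acts on this group as the homeomorphism which pushes $z$ along $g^{\pm1}$, and a homeomorphism carries embedded arcs to embedded arcs. So each $gsg^{-1}$ is a lasso.
\end{proof}

\end{document}
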